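\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{Example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cone}{Cone}

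\title{Monads with two line bundles on projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the existence theorem for linear monads of Fl\o ystad and of Marchesi, Macias Marques and Soares to monads
\[
0\longrightarrow (M^\vee)^{\oplus a}\longrightarrow \OO_X^{\oplus b}\longrightarrow L^{\oplus c}\longrightarrow 0
\]
in which the line bundles $L$ and $M$ need not be proportional. On an arbitrary projective variety of dimension $n$, with $L$ ample, we obtain necessary conditions on $a$, $b$, and $c$ in terms of $n$ thresholds that measure the partial positivity of $L$ relative to $M$.

When $L$ and $M$ are pulled back under a surjective morphism to a product of projective spaces we construct monads from matrix factorisations. In characteristic zero this gives a necessary and sufficient condition whenever $L\otimes M^\vee$ or its dual is nef. For $M=L$ we find that Fl\o ystad's criterion holds on every projective variety, in every characteristic.
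\end{abstract}

\maketitle

\section{Introduction}

A complex of coherent sheaves
\[
0\longrightarrow A\stackrel{f}{\longrightarrow} B\stackrel{g}{\longrightarrow} C\longrightarrow 0
\]
on a projective variety $X$ is a \emph{monad} if its only cohomology is the sheaf $\ker g/\im f$. The most basic question about monads is which triples $A$, $B$, $C$ occur.

Fl\o ystad answered it in \cite{Flo00} for monads on $\PP^n$ given by matrices of linear forms. Quadrics and other hypersurfaces were considered by Costa and Mir\'o-Roig \cite{CMR09} and by Jardim \cite{Jar07}. Marchesi, Macias Marques and Soares \cite{MMS18} then showed that Fl\o ystad's answer is valid for monads with terms $(L^\vee)^{\oplus a}$, $\OO_X^{\oplus b}$, $L^{\oplus c}$, provided that sections of $L$ map $X$ onto a variety which is arithmetically Cohen--Macaulay (ACM), or is linearly normal and lies on no quadric. On products of projective spaces, sufficient conditions and examples have been given by Maingi; see \cite{Mai23} and the references there.

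In these characterisations a single line bundle governs both maps. Here we let the entries of $g$ be sections of $L$ and those of $f$ be sections of a second line bundle $M$. If the two are not proportional, then no single number compares them. We use a sequence $w_1\ge\dots\ge w_n$, where $n=\dim X$, which plays the role of the eigenvalues of $L$ with respect to $M$ (Definition~\ref{thresholds}). In these terms we give necessary conditions for a monad to exist on any projective variety, for any ample $L$ and any $M$ (Theorem~\ref{necessary}).

We then consider varieties with a surjective morphism to a product of projective spaces, with $L$ and $M$ the pullbacks of $\OO(q_1,\dots,q_\sigma)$ and $\OO(p_1,\dots,p_\sigma)$. Here the relevant sequence consists of the ratios $q_\nu/p_\nu$. We construct monads by grouping the factors into blocks and using one matrix factorisation for each block (Proposition~\ref{sufficient}). The two results match, and so characterise existence, if $p\le q$ and the characteristic is zero or large, and if $p\ge q$ in any characteristic (Theorem~\ref{main}). For example, on $\PP^1_{\mathbb C}\times\PP^1_{\mathbb C}$ with $M=\OO(1,1)$ and $q_1>q_2\ge 1$, a monad with $b=a+c$ exists if and only if
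\[
a\ge\max\{cq_1,\ (c+1)q_2+1\}.
\]
For $M=L$ we obtain the criterion of \cite{MMS18} with no hypothesis on the image of $X$ (Corollary~\ref{linear}).

For arbitrary pairs of line bundles no numerical characterisation is possible (Example~\ref{elliptic}). For incomparable $p$ and $q$ our two conditions can differ by a bounded amount, and we do not close this gap (Remark~\ref{gap}).

\section{Monads with two line bundles}

We begin with the notation, the known results, and the numerical conditions that will replace Fl\o ystad's.

\begin{notation}
Varieties are integral and projective over an algebraically closed field $\Bbbk$. We write $L^m$ for a tensor power, $L^{\oplus m}$ for a direct sum, and $\HH$ for hypercohomology. The integers $a$, $b$, $c$ are positive, and $e=b-a-c$. We study monads
\begin{equation}\label{M}\tag{M}
0\longrightarrow (M^\vee)^{\oplus a}\stackrel{f}{\longrightarrow} \OO_X^{\oplus b}\stackrel{g}{\longrightarrow} L^{\oplus c}\longrightarrow 0 .
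\end{equation}
As in \cite{Flo00,MMS18}, $f$ is injective as a map of sheaves, that is, at the generic point. The cohomology sheaf has rank $e$, so $e\ge0$ if a monad exists.
\end{notation}

\begin{theorem}[{\cite[Main Theorem]{Flo00}, \cite[Theorems 3.3 and 3.4]{MMS18}}]\label{known}
Suppose that a base-point-free linear system of sections of $L$ maps $X$ onto a variety $X'$, with $\dim X=\dim X'=n$. Suppose that $X'$ is ACM, or is linearly normal and lies on no quadric. Then a monad \eqref{M} with $M=L$ exists if and only if
\begin{enumerate}[\rm(i)]
\item $b\ge a+c$ and $b\ge 2c+n-1$, or
\item $b\ge a+c+n$.
\end{enumerate}
\end{theorem}

\begin{definition}\label{chains}
Let $0\le e<n$. A \emph{chain} consists of integers $h\ge1$ and
\[
0=i_1<\dots<i_h<i_{h+1}=n-e,\qquad 0\le j_1\le\dots\le j_h\le j_{h+1}=e .
\]
We put $N_t=i_t+j_t$ and $\kappa_t=i_{t+1}-i_t-1$. Given a sequence $\infty\ge w_1\ge\dots\ge w_n>0$, we consider two conditions on a chain:
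\begin{align}
a&\ge i_t+(c+N_t)\,w_{N_t+1}+\kappa_t\,w_{N_t+1}
  &&\text{for }1\le t\le h,\label{N}\tag{N}\\
a&\ge i_t+(c+N_t)\,w_{N_t+1}+\kappa_t\max\{1,w_{N_t+1}\}
  &&\text{for }1\le t\le h.\label{S}\tag{S}
\end{align}
An inequality in which $w_{N_t+1}=\infty$ is false.
\end{definition}

If all $w_u$ equal $1$, the inequality for $t=h$ implies $a\ge c+n-e-1$, and the chain with $h=1$, $j_1=0$ asks for nothing more. This is Fl\o ystad's inequality $b\ge 2c+n-1$.

\begin{Remark}\label{extract}
Suppose that for $0\le k\le n-e-1$ we are given integers $0\le i(k)\le k$ and $0\le j(k)\le e$, with $j(k)$ non-decreasing in $k$. Then there is a chain with
\[
(i_t,j_t)=\big(i(k),j(k)\big)\qquad\text{for } k=i_{t+1}-1 .
\]
Indeed, start from $n-e$ and apply this rule backwards until $i_t=0$. For this $k$, the inequality in \eqref{N} reads $a\ge i_t+(c+k+j_t)\,w_{i_t+j_t+1}$.
\end{Remark}

\begin{definition}\label{thresholds}
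Let $\dim X=n$ and $1\le u\le n$. A line bundle $D$ is \emph{$u$-positive} if there are globally generated line bundles $A_1,\dots,A_{n-u}$ and sections $s_v\in H^0(A_v)$ such that every $D\otimes A_v$ is ample and $D$ is ample on the common zero scheme of the $s_v$. This holds for $D$ if and only if it holds for a positive power of $D$, so it makes sense for $\QQ$-line bundles.

If $L$ is ample and $M$ is any line bundle, the \emph{thresholds} of $(L,M)$ are
\[
w_u=\sup\{\tau\ge0 \mid L\otimes M^{-t}\text{ is $u$-positive for all }t\in\QQ\cap[0,\tau)\}.
\]
\end{definition}

A line bundle is $n$-positive exactly when it is ample, and $u$-positivity becomes weaker as $u$ decreases. Hence $\infty\ge w_1\ge\dots\ge w_n>0$.

We shall use Fujita's vanishing theorem \cite{Fuj83}, which is valid in any characteristic: if $D$ is ample and $\cF$ is coherent on a projective scheme, there is an $m_0$ such that $H^l(\cF\otimes D^m\otimes P)=0$ for all $l>0$, all $m\ge m_0$, and all nef line bundles $P$. The next lemma and its proof are a slight variant of K\"uronya's \cite[Theorem A]{Kur13}.

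\begin{lemma}\label{vanishing}
If $D$ is $u$-positive and $\cF$ is coherent, then $H^l(X,\cF\otimes D^m)=0$ for $l>n-u$ and $m\gg0$.
\end{lemma}

\begin{proof}
Let $Z_v$ be the common zero set of $s_1,\dots,s_v$, so that $Z_0=X$. We show by descending induction on $v$ that if $\cF$ is supported on $Z_v$, then $H^l(\cF\otimes D^m\otimes P)=0$ for $l>n-u-v$, for $m\ge m_0(\cF)$, and for all nef $P$. For $v=n-u$ this is Fujita's theorem on a thickening of $Z_v$.

Let $v<n-u$ and $A=A_{v+1}$. The kernel and cokernel of $s_{v+1}\colon\cF\to\cF\otimes A$ are supported on $Z_{v+1}$. By induction the map
\[
H^l(\cF\otimes D^m\otimes P)\longrightarrow H^l(\cF\otimes D^m\otimes P\otimes A)
\]
is injective for $l>n-u-v$, for $m$ large, and for all nef $P$. Iterating, we embed the first group in $H^l(\cF\otimes(D\otimes A)^m\otimes P)$, which vanishes by Fujita's theorem.
\end{proof}

\section{Existence of monads}\label{existence}

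In this section we give sufficient conditions on a product of projective spaces. Degrees are vectors with one entry for each factor, and inequalities, maxima, and ceilings of vectors are taken entrywise. We fix degrees $p\ge0$ and $q\ge1$, and put $M=\OO(p)$ and $L=\OO(q)$. We start with a standard dimension count.

\begin{lemma}\label{general}
Let $\mathcal E$ be a vector bundle on a variety, generated by a space of sections $V$. Let $\OO^{\oplus m}\to\mathcal E$ be a map such that, for each $u\ge1$, the locus where it has corank at least $u$ is empty or has dimension at most $\varepsilon-u$. Then the map becomes surjective after adding $\varepsilon$ general sections from $V$.

In particular, if $\mathcal E$ has rank $c$ and the variety has dimension $N$, then $c+N$ general sections from $V$ generate $\mathcal E$.
\end{lemma}

\begin{proof}
At a point of corank $u$, the $\varepsilon$-tuples that fail to span the cokernel have codimension $\varepsilon-u+1$ in $V^{\oplus\varepsilon}$. This exceeds the dimension of the set of such points.
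\end{proof}

The building block is a matrix factorisation, in the sense of \cite{Eis80}, with some columns added.

\begin{lemma}\label{block}
Let $Y$ be a product of projective spaces of dimension $\kappa+\varepsilon+1$, where $\kappa,\varepsilon\ge0$. Let $\rho$ and $\alpha$ be positive integers such that
\[
\alpha p\ge(\rho+\kappa)q\qquad\text{and}\qquad(\alpha-\kappa)p\ge\rho q .
\]
Then there are a $(\rho+\alpha)\times(\rho+\alpha+\varepsilon)$ matrix $\psi$ of forms of degree $q$ and a $(\rho+\alpha+\varepsilon)\times(\rho+\alpha)$ matrix $\varphi$ of forms of degree $p$ such that $\psi\varphi$ is a non-zero form times the identity, and the first $\rho$ rows of $\psi$ have rank $\rho$ at every point of $Y$.
\end{lemma}

\begin{proof}
Let $x,y_1,y_2,\dots$ be finitely many tuples of general linear forms, each with one member on each factor, and write $x^m=\prod_\nu x_\nu^{m_\nu}$. We say that a tuple vanishes at a point if one of its members does. The locus where $v$ of the tuples vanish has codimension at least $v$. Modules are taken over the multihomogeneous coordinate ring of $Y$.

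In each of the two cases below we construct square matrices with $\psi_0\varphi_0=x^{p+q}I$, such that the first $\rho$ rows of $\psi_0$ have rank $\rho$ everywhere once $\varepsilon$ suitable columns are added. We then obtain $\psi$ by adding these columns, completed by zeros, and $\varphi$ by adding $\varepsilon$ zero rows to $\varphi_0$.

\medskip
\emph{Case 1: $\alpha\ge\rho+\kappa$.}
Put $R=\rho+\kappa$, $\gamma=Rq/\alpha$, and $d=\lceil\gamma\rceil$, so that $d\le p$ and $d\le q$. For $0\le l\le\alpha$ write
\[
lR/\alpha=s_l-1+\delta_l,\qquad s_l\in\ZZ,\quad 0\le \delta_l<1,\qquad m_l=\lceil \delta_lq\rceil .
\]
Call $l\ge1$ \emph{ordinary} if $s_l=s_{l-1}$ and \emph{special} if $s_l=s_{l-1}+1$. For each $s=1,\dots,R$ there is exactly one special $l$ with $s_{l-1}=s$. The vector $d_l=\lceil l\gamma\rceil-\lceil(l-1)\gamma\rceil$ satisfies $0\le d_l\le d$. It equals $m_l-m_{l-1}$ if $l$ is ordinary and $q+m_l-m_{l-1}$ if $l$ is special.

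Let $v_1,\dots,v_R$ be a basis of a free module, let $v_{R+1}=0$, and let $\tau\in\Bbbk$ be non-zero. Let $W$ be the $R\times\alpha$ matrix with columns
\[
W_l=\begin{cases}
x^{q-m_l}y_s^{m_l}v_s&\text{if $l$ is ordinary,}\\
y_s^qv_s+\tau x^{q-d_l}y_{s+1}^{d_l}v_{s+1}&\text{if $l$ is special,}
\end{cases}
\qquad\text{where }s=s_{l-1}.
\]
Let $J_l$ be the submodule generated by $x^qv_1,\dots,x^qv_R$ and $W_1,\dots,W_l$. We claim that
\[
z_l:=x^{q-m_l}y_{s_l}^{\max\{m_l,d\}}v_{s_l}\in J_l
\qquad\text{and, for $l\ge1$,}\qquad x^{d_l}W_l\in J_{l-1}.
\]
Clearly $z_0\in J_0$, and we use induction. If $l$ is ordinary then $\delta_l\ge R/\alpha$, so $m_l\ge d$ and $z_l=W_l$. Moreover $x^{d_l}W_l$ is a multiple of $z_{l-1}$. If $l$ is special then $x^{q-m_{l-1}}y_s^qv_s$ is a multiple of $z_{l-1}$, and hence
\[
x^{q-m_{l-1}}W_l\equiv\tau x^{q-m_l}y_{s+1}^{d_l}v_{s+1}\pmod{J_{l-1}} .
\]
The element $z_l$ is a multiple of the right-hand side, and multiplying the congruence by $x^{m_l}$ gives $x^{d_l}W_l\in J_{l-1}$. This proves the claim.

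Thus there is an upper triangular $\alpha\times\alpha$ matrix $T$, whose column $l$ has degree $d_l$ and diagonal entry $x^{d_l}$, such that $WT$ is divisible by $x^q$. We check that $x^qT^{-1}$ has no poles. These could only lie along a hyperplane $x_\nu=0$. Over the local ring $\OO$ at the generic point of this hyperplane, the special columns of $W$ form an invertible triangular matrix, so $W$ induces a surjection $\coker T\to(\OO/x^q)^{\oplus R}$. Both modules have length $Rq_\nu$, because $\sum_l d_l=Rq$. So this map is an isomorphism, and $x^q$ annihilates $\coker T$, as required.

Let $T'=T\diag(x^{p-d_l})$, and let $P$ be a constant $\rho\times R$ matrix whose maximal minors are all non-zero. The matrices
\[
\psi_0=\begin{bmatrix}x^qI_\rho&PW\\0&x^{p+q}T'^{-1}\end{bmatrix},
\qquad
\varphi_0=\begin{bmatrix}x^pI_\rho&-x^{-q}PWT'\\0&T'\end{bmatrix}
\]
have polynomial entries of degrees $q$ and $p$, and their product is $x^{p+q}I$.

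Now set $\tau=0$ in $[\,x^qI_\rho\ \ PW\,]$. Its columns then include $y_s^qPv_s$ for $s=1,\dots,R$. If it has corank at least $u\ge1$ at a point, then $x$ and at least $\kappa+u$ of the $y_s$ vanish there. This happens in dimension at most $\varepsilon-u$. By Lemma~\ref{general} we can add $\varepsilon$ columns to make the matrix surjective. Since $Y$ is projective, the same columns work for general $\tau\neq0$.

\medskip
\emph{Case 2: $\alpha<\rho+\kappa$.}
Put $\beta=\alpha-\kappa$ and $\gamma=\rho q/\beta$, so that $1\le\beta<\rho$ and $q\le\gamma\le p$. Now call $l\in\{1,\dots,\rho\}$ \emph{special} if $l=\lceil s\rho/\beta\rceil$ for some $s\in\{1,\dots,\beta-1\}$, and \emph{ordinary} otherwise. There are $\beta-1$ special indices, and $1$ is ordinary. Let $s_l$ be the number of special indices that are at most $l$.

For special $l$ put $d_l=\lceil s_l\gamma\rceil-(l-1)q$, so that $1\le d_l\le q$. Put $d_l=0$ if $l$ is ordinary or $l=0$. For special $l$ we have $d_l\ge d_{l-1}$: if $l-1$ is also special, the difference is $\lceil s_l\gamma\rceil-\lceil(s_l-1)\gamma\rceil-q\ge0$. In a free module with basis $v_1,\dots,v_\rho$, define $z_0=0$ and
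\begin{align*}
z_l&=v_l, & Q_l&=x^qv_l-y_l^{q-d_{l-1}}z_{l-1} &&\text{if $l$ is ordinary,}\\
z_l&=x^{d_l}v_l-y_l^{d_l-d_{l-1}}z_{l-1}, & Q_l&=x^{q-d_l}z_l &&\text{if $l$ is special.}
\end{align*}
Then $z_l$ has degree $d_l$, and the $Q_l$ are the columns of a triangular matrix $Q$ of forms of degree $q$, with diagonal entries $x^q$.

We show that $x^p$ annihilates $\coker Q$. Put $m_l=lq-\lceil s_l\gamma\rceil$. By induction $x^{m_l}z_l=0$ in $\coker Q$, since $m_l=q+m_{l-1}$ for ordinary $l$ and $m_l=q-d_l$ for special $l$. If $l$ is ordinary then $l\le(s_l+1)\rho/\beta$, so $m_l\le\gamma\le p$ and $x^pv_l=0$. If $l$ is special then $x^{d_l}v_l$ is a combination of $z_l$ and $z_{l-1}$, and
\[
d_l+m_l=q\le p,\qquad d_l+m_{l-1}=\lceil s_l\gamma\rceil-\lceil(s_l-1)\gamma\rceil\le\lceil\gamma\rceil\le p .
\]
So again $x^pv_l=0$. Hence $x^pQ^{-1}$ has polynomial entries, and for any $\rho\times\alpha$ matrix $U$ of forms of degree $q$ we may take
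\[
\psi_0=\begin{bmatrix}Q&U\\0&x^qI_\alpha\end{bmatrix},
\qquad
\varphi_0=\begin{bmatrix}x^{p+q}Q^{-1}&-x^pQ^{-1}U\\0&x^pI_\alpha\end{bmatrix}.
\]

The matrix $Q$ is invertible where $x$ does not vanish. Consider a point where $x$ vanishes, and let $l'<l$ be consecutive ordinary indices. At this point $Q_l$ is $\pm v_{l'}$ times a monomial in $y_{l'+1},\dots,y_l$. There are $\rho-\beta$ such columns, and they involve disjoint sets of tuples. So if $Q$ has corank at least $u\ge1$, then $x$ and at least $u-\beta$ of the $y_l$ vanish. This happens in dimension at most $\kappa+\varepsilon-(u-\beta)=\alpha+\varepsilon-u$. By Lemma~\ref{general}, a general $U$ together with $\varepsilon$ further general columns gives a surjection.
\end{proof}

Let $\PP=\PP^{n_1}\times\dots\times\PP^{n_\sigma}$ have dimension $n\ge1$, with the factors ordered so that $q_1/p_1\ge\dots\ge q_\sigma/p_\sigma$, where $q_\nu/0=\infty$. The \emph{sequence of ratios} $w_1\ge\dots\ge w_n$ is obtained by listing each $q_\nu/p_\nu$ exactly $n_\nu$ times. Thus each factor occupies an interval of positions in $\{1,\dots,n\}$.

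\begin{proposition}\label{sufficient}
Suppose that $e\ge n$, or that $0\le e<n$ and some chain satisfies \eqref{S} for the sequence of ratios. Then there is a monad \eqref{M} on $\PP$.
\end{proposition}

\begin{proof}
If $e\ge n$, Lemma~\ref{general} gives a surjection $\OO^{\oplus(c+e)}\to L^{\oplus c}$, and we take its direct sum with an injection $(M^\vee)^{\oplus a}\to\OO^{\oplus a}$. This also works on a point.

Let $e<n$, and choose a chain satisfying \eqref{S} with $N_1+\dots+N_h$ minimal. We claim that no factor occupies both positions $N_t$ and $N_t+1$. Suppose that one does, and let $w$ be its ratio. Set $j_0=0$. If $j_t>j_{t-1}$, then lowering $j_t$ by one preserves \eqref{S}. Otherwise $t\ge2$, and we lower $i_t$ by one. The right-hand side of inequality $t$ changes by $-1-w+\max\{1,w\}<0$, and that of inequality $t-1$ decreases. If now $i_t=i_{t-1}$, we discard the pair $(i_{t-1},j_{t-1})$. In each case minimality is contradicted.

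So the positions $1,\dots,N_t$ are occupied by a subproduct $Y_t$, and $Y_{h+1}=\PP$. We construct by induction a monad on $Y_t$ with $b=a+c+j_t$. As $\dim Y_1=j_1$, the first paragraph gives one on $Y_1$.

Suppose that $F$ and $G$ are the first and second matrices of such a monad on $Y_t$, and write $Y_{t+1}=Y_t\times Y$. Put
\[
\rho=c+N_t,\qquad \alpha=a-i_t,\qquad \kappa=\kappa_t,\qquad \varepsilon=j_{t+1}-j_t .
\]
Then $\dim Y=\kappa+\varepsilon+1$ and $\rho+\alpha=a+c+j_t$. The largest ratio on $Y$ is $w=w_{N_t+1}$, and \eqref{S} gives $\alpha\ge(\rho+\kappa)w$ and $\alpha-\kappa\ge\rho w$. So Lemma~\ref{block} provides matrices $\psi$ and $\varphi$ on $Y$.

By Lemma~\ref{general} we may change the basis of the middle term on $Y_t$ so that the first $\rho$ columns of $G$ have rank $c$ everywhere. For $\tau\in\Bbbk$ let $\Lambda_\tau=\diag(I_\rho,\tau I_\alpha)$, and for $\tau\ne0$ put
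\[
g=G\Lambda_\tau\psi,\qquad f=\varphi\Lambda_\tau^{-1}F .
\]
These matrices on $Y_{t+1}$ have the required sizes and degrees. Their product $gf$ is a multiple of $GF=0$, and $f$ is injective because $\varphi$ and $F$ are. Finally, $G\Lambda_0\psi$ is a composite of two surjections, so $g$ is surjective for general $\tau$.
\end{proof}

\section{Necessary conditions on an arbitrary variety}

The aim of this section is the following result.

\begin{theorem}\label{necessary}
Let $X$ be a variety of dimension $n$, let $L$ be an ample line bundle, let $M$ be any line bundle, and let $w_1\ge\dots\ge w_n$ be their thresholds. Suppose that there is a monad \eqref{M} with $e<n$.
\begin{enumerate}[\rm(1)]
\item There is an integer $0\le j\le e$ with $a\ge(c+j)\,w_{j+1}$.
\item If the characteristic is zero or at least $c+n-1$, then some chain satisfies \eqref{N}.
\end{enumerate}
\end{theorem}

Fl\o ystad's proof compares the maximal minors of $f$ with those of $g$. In the next lemma this comparison is the class $\xi_0$, which generalises the multiplier of Buchsbaum and Eisenbud \cite{BE74}. The classes $\xi_k$ with $k>0$ give the further inequalities in \eqref{N}.

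\begin{lemma}\label{classes}
Consider a monad \eqref{M} on a variety $X$, and an integer $k_0\ge0$. Assume that $k_0=0$, or that all positive integers smaller than $c+e+k_0$ are invertible in $\Bbbk$. Then for $0\le k\le k_0$ there are bounded complexes of vector bundles $\cK_k$, filtrations by subcomplexes $0=F_{-1}\subset F_0\subset\dots\subset F_e=\cK_k$, and classes $\xi_k\in\HH^e(X,\cK_k)$ with the following properties.
\begin{enumerate}[\rm(a)]
\item The complex $F_j/F_{j-1}$ lies in the degrees $e-i-j$ with $0\le i\le\min\{k,a\}$. Its term of degree $e-i-j$ is a direct sum of copies of $M^{a-i}\otimes L^{-c-k-j}$.
\item For $k\ge1$ there is a map of complexes $\cK_k\to\cK_{k-1}$ that preserves the filtrations and sends $\xi_k$ to $\xi_{k-1}$.
\item The complex $\cK_0$ is quasi-isomorphic to a vector bundle placed in degree $e$, and $\xi_0$ is a non-zero section of this bundle.
\end{enumerate}
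\end{lemma}

\begin{proof}
Let $A$, $B$, $C$ be the terms of the monad. Then $K=\ker g$ is a vector bundle of rank $r=a+e$, with $\det K^\vee=L^c$.

\medskip
\emph{Step 1: a complex and some operators.}
Let $\Gamma$ denote the divided power algebra, and put
\[
\cD=\Sym B\otimes{\textstyle\bigwedge} B^\vee\otimes{\textstyle\bigwedge} A\otimes\Gamma(C^\vee).
\]
Trivialising $L$ and $M$ locally, we write the generators of the four factors as $y_m$, $\theta_m$, $\eta_\nu$, $\lambda_\mu$, where $1\le m\le b$, $1\le\nu\le a$, and $1\le\mu\le c$. The $\theta$ and $\eta$ are odd variables, and the others are even. We write $|y|$, $|\theta|$, $|\eta|$, $|\lambda|$ for the degrees of a monomial in these variables, and also for the operators that multiply a monomial by them. A monomial has
\[
\text{\emph{degree} }|\theta|-|\eta|,\qquad
\text{\emph{length} }|\theta|+|\lambda|,\qquad
\text{\emph{weight} }|y|+|\eta|-|\theta|-|\lambda| .
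\]
Consider the operators
\begin{gather*}
d=\sum_m y_m\theta_m+\sum_{\mu,m}g_{\mu m}\theta_m\partial_{\lambda_\mu}+\sum_{m,\nu}f_{m\nu}y_m\partial_{\eta_\nu},\\
D_\mu=\lambda_\mu+\sum_m g_{\mu m}\partial_{y_m},\qquad
\pi_\nu=\sum_m f_{m\nu}\partial_{\theta_m}-\eta_\nu .
\end{gather*}
Globally they are $\OO_X$-linear maps from $\cD$ to $\cD$, $\cD\otimes L$, and $\cD\otimes M$, respectively. The summands of $d$ anticommute and have square zero, so $d^2=0$. The differential $d$ has degree one, preserves weight, and does not lower length. From $gf=0$ we get
\[
dD_\mu=D_\mu d,\qquad d\pi_\nu=-\pi_\nu d .
\]
Moreover $\partial_{\lambda_\mu}$ commutes with $d$, the $D_\mu$ commute with each other, and $\pi_\nu$ commutes with $D_\mu$ and $\partial_{\lambda_\mu}$. Define
\[
\Psi_k=c+k+\sum_\mu D_\mu\partial_{\lambda_\mu}=c+k+|\lambda|+T,
\qquad T=\sum_{\mu,m}g_{\mu m}\partial_{y_m}\partial_{\lambda_\mu}.
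\]
This operator commutes with $d$ and with the $\pi_\nu$. It preserves degree and weight, and lowers length by at most one. Since $[\partial_{\lambda_\mu},D_1]=\delta_{\mu1}$, we have
\begin{equation}\label{commute}
D_1\Psi_k=\Psi_{k-1}D_1 .
\end{equation}

Let $\cD_k(u)$ be the part of $\cD$ of weight $k-e$, modulo the monomials of length greater than $u$. Let $\cG\subset\cD$ be the subcomplex where $|\eta|=0$, and let $\cG_k(u)$ be its part of weight $k-r$, again modulo length greater than $u$. These are bounded complexes of vector bundles. The product $\Pi=\pi_1\cdots\pi_a$ lowers degree by $a$, raises weight by $a$, and lowers length by at most $a$. So we have a commutative square of complexes
\begin{equation}\label{square}
\begin{CD}
\cG_k(r+1)@>{\Psi_k}>>\cG_k(r)\\
@V{\Pi}VV @VV{\Pi}V\\
\cD_k(e)\otimes M^a[-a]@>{\Psi_k}>>\cD_k(e-1)\otimes M^a[-a].
\end{CD}
\end{equation}
The operator $D_1$ lowers weight by one and does not lower length. By \eqref{commute} it maps the square for $k$ to the square for $k-1$, twisted by $L$.

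\medskip
\emph{Step 2: the bottom row.}
Let
\[
\cK_k=\ker\big(\Psi_k\colon\cD_k(e)\to\cD_k(e-1)\big)\otimes M^a\otimes L^{-c-k},
\]
and let $F_j$ consist of the elements of degree at most $j$ in the variables $\lambda$. It is a subcomplex, as $d$ does not raise $|\lambda|$.

Write a local section of $\cD_k(e)$ as $z=z_0+\dots+z_e$, with $z_u$ of length $u$. The component of $\Psi_kz$ of length $u\le e-1$ is $(c+k+|\lambda|)z_u+Tz_{u+1}$. The operator $c+k+|\lambda|$ is invertible on $\cD_k(e-1)$. For $k\ge1$ this is our assumption on $\Bbbk$, and for $k=0$ it holds because $\cD_0(e-1)=0$. Hence the bottom row of \eqref{square} is surjective, and its kernel is given by the equations
\[
z_u=-(c+k+|\lambda|)^{-1}Tz_{u+1}\qquad(0\le u<e).
\]
So $z\mapsto z_e$ identifies the kernel, as a graded vector bundle, with
\[
\bigoplus_{i,j}\ \Sym^{k-i}B\otimes{\textstyle\bigwedge^{e-j}}B^\vee\otimes{\textstyle\bigwedge^{i}}A\otimes\Gamma^j(C^\vee).
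\]
If $z_e$ has degree at most $j$ in $\lambda$, then the other $z_u$ have degree at most $j-1$ in $\lambda$. This proves (a). It also shows that the map $D_1\colon\cK_k\to\cK_{k-1}$ preserves the filtrations, because $\lambda_1z_e$ has length $e+1$ and is therefore zero.

\medskip
\emph{Step 3: the top row.}
Let $H=\sum_m\partial_{y_m}\partial_{\theta_m}$. On $\cG$ we have
\[
dH+Hd=|y|+b-|\theta|+T .
\]
In weight $k-r$ we have $|y|+b-|\theta|=c+k+|\lambda|$, so the right-hand side is $\Psi_k$. Since $H$ lowers length by one, it defines a homotopy from the top row of \eqref{square} to zero.

The sequence $0\to C^\vee\to B^\vee\to K^\vee\to0$ is locally split. So the part of $\bigwedge B^\vee\otimes\Gamma(C^\vee)$ of length $u$, with differential $\sum g_{\mu m}\theta_m\partial_{\lambda_\mu}$, is a resolution of $\bigwedge^uK^\vee$. Filtering by length, we deduce that killing the monomials that involve $\lambda$ and restricting the $\theta_m$ to $K$ gives quasi-isomorphisms from both $\cG_k(r+1)$ and $\cG_k(r)$ to
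\[
\cdots\longrightarrow\Sym^{k-1}B\otimes{\textstyle\bigwedge^{r-1}}K^\vee\longrightarrow\Sym^{k}B\otimes{\textstyle\bigwedge^{r}}K^\vee .
\]
This is a strand of the Koszul complex of the subbundle $K\subset B$. Its only cohomology sheaf lies in degree $r$ and equals
\[
\det K^\vee\otimes\Sym^kC=L^{c+k}\otimes\Bbbk[\zeta_1,\dots,\zeta_c]_k,
\qquad\text{where } y_m\mapsto\sum_\mu g_{\mu m}\zeta_\mu .
\]
The operator $D_1$ induces $\partial/\partial\zeta_1$ on these sheaves.

\medskip
\emph{Step 4: the classes.}
Let $\cK_k'$ be the complex $\Cone(\Psi_k)[-1]\otimes L^{-c-k}$ formed from the top row of \eqref{square}. By Step 3 it has no cohomology sheaves in degrees below $r$, and in degree $r$ it has $\OO_X\otimes\Bbbk[\zeta_1,\dots,\zeta_c]_k$. Thus
\[
\HH^r(X,\cK'_k)=\Bbbk[\zeta_1,\dots,\zeta_c]_k .
\]
By Step 2, $\cK_k[-a]$ maps quasi-isomorphically to the complex formed in the same way from the bottom row. So $\Pi$ induces maps $\HH^r(X,\cK'_k)\to\HH^e(X,\cK_k)$, and they commute with $D_1$. Let $\xi_k$ be the image of $\zeta_1^k/k!$. Then $D_1\xi_k=\xi_{k-1}$, which proves (b).

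Finally, $\cD_0(e)$ is the above resolution of $\bigwedge^eK^\vee$. The section $\xi_0$ of $\bigwedge^eK^\vee\otimes M^a\otimes L^{-c}$ is locally the contraction of a generator of $\det K^\vee$ with the $a$ columns of $f$. It is non-zero because $f$ is injective. This proves (c).
\end{proof}

No Kodaira vanishing is available on a general $X$. We replace it by reduction to positive characteristic and pullback under Frobenius, in the manner of Peskine and Szpiro \cite{PS73}.

\begin{proof}[Proof of Theorem~\ref{necessary}]
Take $k_0=0$ for (1) and $k_0=n-e-1$ for (2). Consider the triples $(i,j,k)$ with $0\le k\le k_0$, $0\le j\le e$, and $0\le i\le\min\{k,a\}$; they satisfy $i+j<n$. Let $\Sigma$ be the set of those for which
\[
a<i+(c+k+j)\,w_{i+j+1}.
\]
By Definition~\ref{thresholds}, the line bundle $L^{c+k+j}\otimes M^{i-a}$ is $(i+j+1)$-positive for every triple in $\Sigma$. We shall find triples $(i(k),j(k),k)\notin\Sigma$, for $0\le k\le k_0$, with $j(k)$ non-decreasing. This gives (1) at once, and (2) by Remark~\ref{extract}. From now on the finite set $\Sigma$ is fixed.

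We may assume that the characteristic is positive. Indeed, in characteristic zero we spread out $X$, the monad, and the finitely many bundles and sections that witness the above positivity, over a finitely generated subring of $\Bbbk$ in which $(c+n)!$ is invertible. Geometric integrality, dimension, ampleness, global generation, the surjectivity of $g$, and the non-vanishing of a maximal minor of $f$ all persist over a dense open subset. We pass to the geometric fibre over a closed point of this subset.

Let $\omega^\bullet$ be the dualising complex of $X$ (see \cite{Har66}). Its lowest cohomology sheaf $\omega_X$ lies in degree $-n$ and has rank one. Choose a line bundle $\Theta$ and a section of $\omega_X\otimes\Theta$ that is non-zero at the generic point. The section defines a morphism $\OO_X\to\cW:=\omega^\bullet[-n]\otimes\Theta$. By duality, for every line bundle $D$ we have
\[
\HH^u(X,\cW\otimes D^{-1})\cong H^{n-u}(X,D\otimes\Theta^{-1})^* .
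\]
If $m$ is a power of the characteristic, raising the entries of $f$ and $g$ to the $m$-th power gives a monad for the pair $(L^m,M^m)$. We replace our monad by this one, with $m$ large, and keep $\cW$ unchanged. By Lemma~\ref{vanishing} we then have
\begin{equation}\label{zero}
\HH^{i+j}\big(X,\cW\otimes M^{a-i}\otimes L^{-c-k-j}\big)=0\qquad\text{for all }(i,j,k)\in\Sigma .
\end{equation}

Apply Lemma~\ref{classes} to the new monad, and let $\bar\xi_k\in\HH^e(X,\cK_k\otimes\cW)$ be the image of $\xi_k$. By (c), $\bar\xi_0$ is non-zero at the generic point. By (b), every $\bar\xi_k$ is therefore non-zero. Let $j(k)\ge0$ be the least $j$ such that $\bar\xi_k$ comes from $\HH^e(X,F_j\otimes\cW)$. By (b) again, $j(k-1)\le j(k)$.

For $j=j(k)$, minimality gives $\HH^e\big(X,(F_j/F_{j-1})\otimes\cW\big)\ne0$. By (a) there is an $i=i(k)$ such that $\HH^{i+j}(X,\cW\otimes M^{a-i}\otimes L^{-c-k-j})\neq0$. By \eqref{zero} the triple $(i(k),j(k),k)$ is not in $\Sigma$.
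\end{proof}

\section{The characterisation}

We can now prove the main result. No assumption is made on the singularities or the cohomology of $X$.

\begin{theorem}\label{main}
Let $X$ be a variety with a surjective morphism $\pi$ onto a product of projective spaces $\PP$ of dimension $n\ge1$. Let $L=\pi^*\OO(q)$ and $M=\pi^*\OO(p)$, with $q\ge1$ and $p\ge0$, and let $w_1\ge\dots\ge w_n$ be the sequence of ratios. Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $p\le q$, or more generally $w_u\ge1$ for all $u<n$, and the characteristic is zero or at least $c+n-1$;
\item $p\ge q$;
\item $e\ge n-1$.
\end{enumerate}
Then a monad \eqref{M} exists on $X$ if and only if
\begin{enumerate}[\rm(i)]
\item $0\le e<n$ and some chain satisfies \eqref{S}, or
\item $e\ge n$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (i) or (ii) holds, we pull back the monad of Proposition~\ref{sufficient}. Its first map stays injective because $\pi$ is surjective.

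Conversely, suppose that there is a monad with $e<n$. Let $X\to X_0\to\PP$ be the Stein factorisation of $\pi$. The pullbacks of a line bundle on $\PP$ to $X$ and to $X_0$ have the same sections, so the matrices $f$ and $g$ define a monad on $X_0$. We may therefore assume that $\pi$ is finite. Then $\dim X=n$ and $L$ is ample.

We claim that the $u$-th threshold of $(L,M)$ is at least the ratio $w_u$. Let $0\le t<w_u$ be rational, and let $\PP'$ be the product of the factors on which $q-tp$ is not positive. Then $\dim\PP'\le n-u$. Take a sufficiently ample line bundle on $\PP'$ and $n-u$ general sections of it. They have finitely many common zeros, and $L\otimes M^{-t}$ is ample on the fibres of $X\to\PP'$. Their pullbacks thus show that $L\otimes M^{-t}$ is $u$-positive, and the claim follows. So the conclusions of Theorem~\ref{necessary} hold for the sequence of ratios.

In case (a), Theorem~\ref{necessary}(2) gives a chain satisfying \eqref{N}. If $w_{N_t+1}<1$ then $N_t=n-1$, which forces $\kappa_t=0$. So the chain satisfies \eqref{S}.

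In case (c) we have $e=n-1$, and \eqref{S} is the conclusion of Theorem~\ref{necessary}(1).

In case (b), note first that $b-c\ge n$, because the $n$-th Chern class of $\ker g$ has degree $\pm\binom{c+n-1}{n}c_1(L)^n\ne0$. So $a\ge n-e$. For $0\le k\le n-e-1$, deleting $k$ columns of $f$ gives a monad with $a-k$ and $e+k$ in place of $a$ and $e$. Let $N(k)$ be the least $N$ that minimises $(c+N)w_{N+1}$ on $0\le N\le e+k$. It is non-decreasing in $k$, and by Theorem~\ref{necessary}(1)
\[
a\ge k+\big(c+N(k)\big)\,w_{N(k)+1}.
\]
Put $j(k)=\min\{e,N(k)\}$ and $i(k)=N(k)-j(k)$. Since all ratios are at most $1$, the chain given by Remark~\ref{extract} satisfies \eqref{S}.
\end{proof}

For $M=L$ this removes the hypotheses on $X'$ from Theorem~\ref{known}.

\begin{corollary}\label{linear}
Let $L$ be a globally generated line bundle on any variety $X$, in any characteristic, and let $n$ be the dimension of the image of $X$ under $|L|$. Then a monad
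\[
0\longrightarrow (L^\vee)^{\oplus a}\longrightarrow \OO_X^{\oplus b}\longrightarrow L^{\oplus c}\longrightarrow 0
\]
exists if and only if either $b\ge a+c$ and $b\ge2c+n-1$, or $b\ge a+c+n$.
\end{corollary}

\begin{proof}
If $n=0$ then $L$ is trivial and the statement is clear. Otherwise $n+1$ general sections of $L$ define a surjective morphism $X\to\PP^n$. Apply Theorem~\ref{main}(b) with $p=q=1$, and the observation after Definition~\ref{chains}.
\end{proof}

Global generation is no restriction here, since it follows from the surjectivity of $g$. The next example shows how the criterion changes when the two line bundles are not proportional.

\begin{Example}
Let $X=\PP^{n_1}\times\PP^{n_2}$ in characteristic zero, $n=n_1+n_2$, $M=\OO(1,1)$, and $L=\OO(q_1,q_2)$ with $q_1\ge q_2\ge1$. Take $e=0$. As in the proof of Proposition~\ref{sufficient}, it suffices to consider the chains with all $N_t\in\{0,n_1\}$ for $t\le h$. So a monad exists if and only if
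\[
a\ge(c+n-1)q_1\qquad\text{or}\qquad
a\ge\max\big\{(c+n_1-1)q_1,\ n_1+(c+n-1)q_2\big\}.
\]
On $\PP^1\times\PP^1$ with $c=1$, the least value of $a$ is $3$, $5$, and $6$ for $L=\OO(3,1)$, $\OO(3,2)$, and $\OO(3,3)$, respectively.
\end{Example}

Some hypothesis relating $L$ and $M$, such as the one in Theorem~\ref{main}, is needed for a converse to Theorem~\ref{necessary}.

\begin{Example}\label{elliptic}
Let $L$ and $M$ have degree two on an elliptic curve, and let $(a,b,c)=(1,2,1)$. The kernel of a surjection $\OO^{\oplus2}\to L$ is $L^\vee$, so a monad exists if and only if $M\cong L$. Thus existence is not determined by the numerical classes of $L$ and $M$.
\end{Example}

\begin{Remark}\label{gap}
In the setting of Theorem~\ref{main}, let the characteristic be zero and let $p$ and $q$ be arbitrary. If $n\le2$, then (a) or (b) always applies. For any $n$ and $0\le e<n$, the proof shows that \eqref{S} is sufficient and \eqref{N} is necessary. Their right-hand sides differ by at most $n-e-1$, so for given $c$ and $e$ the least possible $a$ is determined up to this error. We do not know whether \eqref{S} is necessary for all incomparable $p$ and $q$, nor whether the restriction on the characteristic in (a) can be removed.
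\end{Remark}

\end{document}
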